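\documentclass[11pt,a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsthm,cite,hyperref}

\newcommand{\A}{\mathscr A}
\newcommand{\HH}{\mathscr H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[The Local Index Formula for the Affine Metaplectic Group]
{A Short Proof of the Local Index Formula for the Affine Metaplectic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
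Savin and Schrohe associated a spectral triple with the Euler operator on
$\R^n$ and the quantized isometric affine canonical transformations. They
showed that it has simple dimension spectrum and computed its
Connes--Moscovici cocycle. We derive both results, in full generality, from
one identity of finite-dimensional linear algebra: the cyclicity of the trace,
applied to a creation or annihilation operator between two neighboring
eigenspaces of the oscillator. The proof uses no integral kernels. In
particular it needs neither Mehler's formula, nor the Clifford symbol
calculus, nor stationary phase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives an elementary proof of the local index formula of Savin
and Schrohe \cite{SaSc1}. The formula concerns the spectral triple
$(\A,\HH,D)$ in which $\HH$ is the space of square integrable differential
forms on $\R^n$, $D$ is the Euler operator, and $\A$ is spanned by the
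products $T_z\bR_g$ of a Heisenberg--Weyl operator, $z\in\C^n$, and a
metaplectic operator, $g\in U(n)$. Noncommutative tori and toric orbifolds
arise as subalgebras of $\A$.

The main result of \cite{SaSc1} expresses the Connes--Moscovici cocycle of
this triple by Berezin integrals over fixed point sets
(Theorem~\ref{th-main} below). It is accompanied by the verification of the
hypotheses of the local index theorem, including the meromorphic continuation
of zeta functions with arbitrary classical Shubin operators as coefficients
(Theorems~\ref{th-triple} and~\ref{th-zeta}). We prove all three statements.

Let us describe the argument. The operator $D^2$ counts bosons and fermions.
A creation or annihilation operator $y$ therefore shifts its eigenspaces by
one step, while conjugation by $U=T_z\bR_g$ changes $y$ affinely. Moving $y$
once around a trace gives Lemma~\ref{lem-key}. For the functional
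$\langle X\rangle=\Tr_s(XUe^{-tD^2})$ this lemma becomes the rule
$$
 \langle yX\rangle=\frac{\langle [y,X]+\kappa X\rangle}{1-e^{\pm(t+i\varphi)}},
$$
where $e^{i\varphi}$ is an eigenvalue of $g$ and $\kappa$ is a constant. We use
the rule three times. With $X=1$ it gives a first order differential equation
whose solution is the exponential factor in the index formula. Next, it shows
that each pole at $t=0$ uses up two factors $y$, which removes all terms of the
cocycle containing commutators with $D^2$. Finally, its leading part is the
recursion satisfied by the Berezin integral. Summed against complex powers
instead of exponentials, the same lemma continues the zeta functions.

\subsection*{Historical notes and relation to previous work}
The proof in \cite{SaSc1} factors the heat supertrace into a bosonic and a
fermionic part. The first is evaluated with Mehler's formula, the second with
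Clifford symbols and Berezin's lemma, and the two are compared by means of a
Getzler filtration. The zeta functions are treated separately, by stationary
phase, with the eigenvalues of $g$ divided into five classes. A second
treatment of the zeta functions \cite{SaSc2} adds the weakly parametric
calculus; it covers more general auxiliary operators than we do. In the proof
below the two parts are never separated, so the determinants that cancel
between them do not appear, and the only distinction among eigenvalues is
whether they equal $1$.

The devices we use are classical. Moving a creation operator around a trace is
Gaudin's proof of the thermal Wick theorem \cite{Gau}, and Mermin \cite{Mer}
used cyclicity to evaluate the thermal average of a Weyl operator. For
supertraces this is the super-KMS condition, see e.g.\ Klimek and Le\'sniewski
\cite{KlLe}. Creation and annihilation operators were applied to spectral
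triples of oscillator type by Gayral and Wulkenhaar \cite{GaWu}. The relation
between Berezin integrals and Pfaffians can be found in Mathai and Quillen
\cite{MaQu}. The continuation of zeta functions by commutator identities is
due to Higson \cite{Hig1}, following Guillemin \cite{Gui}; see also
\cite{Gaut}. Our contribution is the observation that one such identity,
twisted by $T_z\bR_g$, yields the localization at the fixed points and all
three theorems.

\subsection*{Structure of the article}
Section~\ref{sec-cm} defines the cocycle. Section~\ref{sec-op} introduces the
operators and states the main results. The cocycle is computed in
Section~\ref{sec-proof}. Pseudodifferential operators enter only in
Section~\ref{sec-zeta}, on which the computation does not depend.

\section{The Local Index Formula of Connes and Moscovici}\label{sec-cm}

\subsection*{The residue cocycle.}
Let $(\A,\HH,D)$ be a finitely summable even spectral triple with grading
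$\gamma$, and put $\Tr_s B=\Tr(\gamma B)$. Brackets denote graded commutators,
except in $\delta=[|D|,\cdot\,]$ and $[D^2,\cdot\,]$, where there is no
difference. The triple is \emph{regular} if $\A$ and $[D,\A]$ lie in the
domains of all powers of $\delta$.

Our operator $D$ has a kernel. We follow the usual convention and replace
$D^2$ in complex powers by $\Delta=D^2+\Pi$, where $\Pi$ is the orthogonal
projection onto $\ker D$. Set $\zeta_B(s)=\Tr(B\Delta^{-s})$. The triple has
\emph{simple dimension spectrum} if $\zeta_B$ extends meromorphically to $\C$,
with at most simple poles in a fixed discrete set shifted by the order of $B$,
for all $B$ in the smallest algebra that contains $\A$ and $[D,\A]$ and is
stable under $[D^2,\cdot\,]$.

For $a_0,\dots,a_{2k}\in\A$ and $\alpha\in\Z_+^{2k}$ let
$$
 B_\alpha=a_0[D,a_1]^{[\alpha_1]}\cdots[D,a_{2k}]^{[\alpha_{2k}]},
$$
where $X^{[j]}$ is the result of applying $[D^2,\cdot\,]$ to $X$ $j$ times. The
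\emph{Connes--Moscovici cocycle} has the components
$\Psi_0(a_0)=\Res_{s=0}s^{-1}\Tr_s(a_0\Delta^{-s})$ and, for $k\ge1$,
\begin{gather*}
 \Psi_{2k}(a_0,\dots,a_{2k})=\sum_\alpha c_{k,\alpha}
 \Res_{s=0}\Tr_s\bigl(B_\alpha\Delta^{-k-|\alpha|-s}\bigr),\\
 c_{k,\alpha}=\frac{(-1)^{|\alpha|}\,\Gamma(k+|\alpha|)}
 {\alpha!\,(\alpha_1+1)(\alpha_1+\alpha_2+2)\cdots(|\alpha|+2k)}.
\end{gather*}
For a regular triple with simple dimension spectrum, it represents the
Chern--Connes character in periodic cyclic cohomology \cite{CoMo,Hig2}. This
theorem explains the interest of the cocycle, but is not used below.

\subsection*{Residues and heat coefficients.}
We need the following standard fact.

\begin{proposition}\label{prop-mellin}
Suppose that $B\Delta^{-M}$ is bounded for some $M$ and that
$\Tr(Be^{-tD^2})\sim\sum_{r\ge r_0}h_rt^r$ as $t\to0^+$, with $r\in\Z$. Then
$\zeta_B$ extends meromorphically to $\C$ with at most simple poles at the
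positive integers, and
$$
 \zeta_B(0)=h_0,\qquad \Res_{s=r}\zeta_B(s)=h_{-r}/\Gamma(r),\quad r\ge1 .
$$
\end{proposition}

\begin{proof}
We have $\Gamma(s)\zeta_B(s)=\int_0^\infty t^{s-1}\Tr(Be^{-t\Delta})\,dt$ for
large $\re s$. The integral over $[1,\infty)$ is entire. Since
$e^{-t\Delta}=e^{-tD^2}+(e^{-t}-1)\Pi$, the trace in the integrand has an
expansion in integer powers of $t$ with the same coefficients $h_r$ for
$r\le0$. Now use $\int_0^1t^{s+r-1}dt=1/(s+r)$ and divide by $\Gamma(s)$.
\end{proof}

Suppose this applies to the operators $\gamma B_\alpha$. Then the term with
index $\alpha$ in $\Psi_{2k}$ is a multiple of the coefficient of
$t^{-k-|\alpha|}$ in $\Tr_s(B_\alpha e^{-tD^2})$. For $\alpha=0$ the factor is
$1/(2k)!$, also when $k=0$.

\section{Operators on $\R^n$}\label{sec-op}

\subsection*{The Euler operator.}
Let $\HH=L^2(\R^n,\Lambda(\C^n))$, graded by the parity of forms. Operator
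identities are understood on the subspace $\cS$ of Schwartz forms. We write
$(u,v)=\sum u_j\bar v_j$ on $\C^n$ and define the \emph{ladder operators}
\begin{align*}
 b(u)&=\tfrac1{\sqrt2}\sum u_j(x_j+\partial_{x_j}),&
 b^*(u)&=\tfrac1{\sqrt2}\sum \bar u_j(x_j-\partial_{x_j}),\\
 f(u)&=\sum u_j\,(dx_j\wedge)^*,&
 f^*(u)&=\sum \bar u_j\,dx_j\wedge .
\end{align*}
The first two are even, the last two are odd, and
\begin{equation}\label{ccr}
 [b(u),b^*(v)]=[f(u),f^*(v)]=(u,v).
\end{equation}
The brackets of all other pairs vanish. Given an orthonormal basis
$e_1,\dots,e_n$ of $\C^n$, we abbreviate $b_j=b(e_j)$, $b_j^*=b^*(e_j)$, and
likewise for $f$. In every such basis the Euler operator
$D=2^{-1/2}(d+d^*+xdx\wedge+(xdx\wedge)^*)$ satisfies
$$
 D=\sum_j(b_jf_j^*+b_j^*f_j),\qquad D^2=\sum_j(b_j^*b_j+f_j^*f_j).
$$

The monomials in $b_j^*,f_j^*$, applied to $\Omega=e^{-|x|^2/2}$, give the
orthogonal basis of Hermite forms in $\HH$. Hence $D^2$ has the eigenvalues
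$N=0,1,2,\dots$ with multiplicities $O(N^{n-1})$, its kernel is $\C\Omega$, and
$\cS$ is the common domain of its powers. Let $E_N$ be the spectral
projections of $D^2$, with $E_N=0$ for $N<0$. Put $\eta=1$ for
$y=b_j^*,f_j^*$ and $\eta=-1$ for $y=b_j,f_j$. Then
\begin{equation}\label{shift}
 yE_N=E_{N+\eta}\,y\quad(N\in\Z),\qquad \|yE_N\|\le\sqrt{N+1}\quad(N\ge0).
\end{equation}

\subsection*{Heisenberg--Weyl operators.}
For $z=q-i\theta$ with $q,\theta\in\R^n$ let
$T_z\psi(x)=e^{i\theta x-iq\theta/2}\psi(x-q)$, acting on the coefficients of
forms. Thus $T_z=\exp L_z$ with $L_z=2^{-1/2}(b^*(z)-b(z))$. One checks
directly that
\begin{gather}
 T_uT_v=e^{-i\im(u,v)/2}\,T_{u+v},\label{weyl}\\
 [b(u),T_z]=\tfrac1{\sqrt2}(u,z)T_z,\qquad
 [b^*(u),T_z]=\tfrac1{\sqrt2}(z,u)T_z.\label{bT}
\end{gather}
Since $T_z$ commutes with $f(u)$ and $f^*(u)$, we obtain
\begin{equation}\label{DT}
 [D,T_z]=c(z)T_z,\qquad c(z)=\tfrac1{\sqrt2}\bigl(f(z)+f^*(z)\bigr).
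\end{equation}

\subsection*{Metaplectic operators.}
The group $U(n)$ is generated by $O(n)$ and the matrices
$\diag(e^{i\varphi},1,\dots,1)$. Its metaplectic representation on
$L^2(\R^n)$ is given by $R_g\psi(x)=\psi(g^{-1}x)$ for the former and by
$R_g=e^{i\varphi(1-x_1^2+\partial_{x_1}^2)/2}$ for the latter. On forms one sets
$\bR_g=R_g\otimes(g^{-1})^*$, where $dx_j$ is identified with the $j$-th complex
coordinate on $\C^n$. We only need that $\bR_g$ is even and unitary and that
\begin{equation}\label{Rg}
 \bR_g\Omega=\Omega,\qquad \bR_g\,y(u)\,\bR_g^{-1}=y(gu)
 \quad\text{for } y=b,b^*,f,f^* .
\end{equation}
These relations are immediate for the generators. (They also determine
$\bR_g$ on the Hermite basis, and could serve as its definition.) It follows
that $\bR_g$ commutes with $D$ and that $\bR_gT_z\bR_g^{-1}=T_{gz}$.

\subsection*{Main results.}
Let $\A$ be the algebra spanned by the operators $T_z\bR_g$. The next two
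theorems are Theorems~3 and~4 of \cite{SaSc1}.

\begin{theorem}\label{th-triple}
The spectral triple $(\A,\HH,D)$ is regular, $p$-summable for $p>2n$, and has
simple dimension spectrum. Moreover, $\zeta_B$ extends meromorphically to $\C$
with at most simple poles whenever $B$ is a finite sum of operators
$AT_z\bR_g$ with classical Shubin type pseudodifferential operators $A$.
\end{theorem}

\begin{proof}
Summability follows from the bound on the multiplicities. By \eqref{shift},
$\delta^l(y)E_N=(\sqrt{N+\eta}-\sqrt N)^l\,yE_N$ whenever $yE_N\neq0$. These
operators have mutually orthogonal ranges, and for fixed $l\ge1$ their norms are
bounded in $N$. So $\delta^l(L_z)$ and $\delta^l(c(z))$ are bounded for
$l\ge1$. Duhamel's formula
$$
 \delta(T_z)=\int_0^1T_{\rho z}\,\delta(L_z)\,T_{(1-\rho)z}\,d\rho
$$
and induction on $l$ show that $\delta^l(T_z)$ is bounded, locally uniformly in
$z$. In view of \eqref{DT} and $\delta(\bR_g)=0$, the triple is regular. The
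dimension spectrum is treated in Remark~\ref{rem-simple}, and the last
assertion follows from Theorem~\ref{th-zeta}.
\end{proof}

We denote the coordinates on $\C^n$ by $p+ix$ and introduce the forms
$$
 \sigma(w)=\sum_j(\re w_j\,dp_j+\im w_j\,dx_j),\qquad
 \omega=\sum_jdx_j\wedge dp_j .
$$
In invariant terms, $\sigma(w)(v)=\re(v,w)$ and $\omega(u,v)=\im(u,v)$. For a
complex subspace $L\subset\C^n$, the \emph{Berezin integral} $\int_L$ restricts
an exterior form to $L$ and takes the coefficient of
$\prod_j dp_j\wedge dx_j$ in unitary coordinates on $L$. In particular,
$\int_Le^{-\omega}=1$.

Given $g\in U(n)$, let $\C^n_g=\ker(1-g)$ and $m=n-\dim_\C\C^n_g$. From now on
$e_1,\dots,e_n$ is an orthonormal basis with $ge_j=e^{i\varphi_j}e_j$, where
$0<\varphi_j<2\pi$ for $j\le m$ and $\varphi_j=0$ for $j>m$.

\begin{theorem}\label{th-main}
Let $k\ge0$ and $a_j=T_{z_j}\bR_{g_j}$ for $j=0,\dots,2k$. Put
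$$
 g=g_0\cdots g_{2k},\quad w_j=g_0\cdots g_{j-1}z_j,\quad z=\sum_jw_j,\quad
 \varepsilon=\frac12\sum_{l<j}\im(w_j,w_l).
$$
If the affine map $w\mapsto gw+z$ has no fixed point, or if $k>\dim_\C\C^n_g$,
then $\Psi_{2k}(a_0,\dots,a_{2k})=0$. Otherwise
\begin{multline}\label{main}
 \Psi_{2k}(a_0,\dots,a_{2k})=\frac{i^{-k}}{(2k)!}\,e^{i\varepsilon}
 \prod_{j=1}^me^{\frac i4|(z,e_j)|^2\cot(\varphi_j/2)}\\
 \times\int_{\C^n_g}\sigma(w_1)\wedge\dots\wedge\sigma(w_{2k})\wedge e^{-\omega}.
\end{multline}
\end{theorem}

\section{Computation of the Cocycle}\label{sec-proof}

\subsection*{A trace identity.}
Fix $U=T_z\bR_g$ and write $\xi_j=(z,e_j)$. Let $P$ be the orthogonal
projection onto $\C^n_g$. The map $w\mapsto gw+z$ has a fixed point if and only
if $z$ lies in the range of $1-g$. This means that $Pz=0$, i.e., $\xi_j=0$ for
all $j>m$.

Let $y$ be one of $b_j,b_j^*,f_j,f_j^*$. By \eqref{bT} and \eqref{Rg},
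\begin{equation}\label{Uy}
 Uy=\lambda(y-\kappa)U,\qquad \lambda=e^{-i\eta\varphi_j},\qquad
 \kappa=\begin{cases}
  \xi_j/\sqrt2,& y=b_j^*,\\
  \bar\xi_j/\sqrt2,& y=b_j,\\
  0,& y=f_j,\,f_j^*.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem-key}
For every linear operator $X:\cS\to\cS$ and every $N\in\Z$,
$$
 \Tr(yXUE_{N+\eta})=\lambda\Tr\bigl(X(y-\kappa)UE_N\bigr).
$$
\end{lemma}

\begin{proof}
By \eqref{shift}, the left hand side is the trace of the product of the finite
rank operators $yE_N$ and $E_NXUE_{N+\eta}$. Their product in the opposite order
has the trace $\Tr(XUyE_N)$. Now apply \eqref{Uy}.
\end{proof}

Let $\cP_r$ be the span of the products of at most $r$ ladder operators, with
$\cP_{-1}=0$, and let $\cP=\bigcup\cP_r$. We have
$[y,\cP_r]\subset\cP_{r-1}$ by \eqref{ccr}, and $U\cP_r=\cP_rU$ by \eqref{Uy}.
For $X\in\cP$ and $t>0$ set
$$
 \langle X\rangle=\Tr_s(XUe^{-tD^2})=\sum_Ne^{-tN}\Tr(\gamma XUE_N).
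$$
The series converges, since $\|XUE_N\|$ grows polynomially by \eqref{shift}.

Let $X$ have parity $|X|$ and put $\tau_j=t+i\varphi_j$. Apply
Lemma~\ref{lem-key} to $\gamma X$, multiply by $e^{-t(N+\eta)}$ and sum over
$N$. The result is
$e^{\eta\tau_j}\langle yX\rangle=(-1)^{|y|}\langle X(y-\kappa)\rangle$.
If $y$ is odd and $X$ is even, both sides vanish, so the sign may be replaced by
$(-1)^{|y||X|}$. The right hand side is then
$\langle yX-[y,X]-\kappa X\rangle$, and we arrive at
\begin{equation}\label{rule}
 \boxed{\;\langle yX\rangle=\frac{\langle[y,X]+\kappa X\rangle}{1-e^{\eta\tau_j}}\;}
\end{equation}
The proof of Theorem~\ref{th-main} consists of three applications of this rule.

\subsection*{Step 1. The value of $\langle1\rangle$.}
Consider $G(\rho)=\Tr_s(T_{\rho z}\bR_ge^{-tD^2})$ for $0\le\rho\le1$. For
$N>0$, the operator $D$ is an $\bR_g$-equivariant isomorphism between the even
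and the odd part of the range of $E_N$. Since $\bR_g\Omega=\Omega$, it follows
that $G(0)=1$.

We may differentiate the series for $G$ termwise, because
$\|L_zT_{\rho z}\bR_gE_N\|\le\|L_zE_N\|=O(N^{1/2})$. This inserts the factor
$L_z=2^{-1/2}\sum(\bar\xi_jb_j^*-\xi_jb_j)$ in front of $T_{\rho z}$. The rule
\eqref{rule}, with $X=1$ and $\rho z$ in place of $z$, gives
$$
 G'(\rho)=\frac\rho2\sum_j|\xi_j|^2
 \Bigl(\frac1{1-e^{\tau_j}}-\frac1{1-e^{-\tau_j}}\Bigr)G(\rho)
 =-\frac\rho2\sum_j|\xi_j|^2\coth\frac{\tau_j}2\;G(\rho).
$$
Therefore
\begin{equation}\label{one}
 \langle1\rangle=G(1)=\exp\Bigl(-\frac14\sum_{j=1}^n|\xi_j|^2\coth\frac{\tau_j}2\Bigr).
\end{equation}
All the numbers $\coth(\tau_j/2)$ have positive real part. So if $Pz\ne0$,
then $|\langle1\rangle|\le e^{-|Pz|^2\coth(t/2)/4}=O(t^\infty)$ as $t\to0^+$. If
$Pz=0$, only the indices $j\le m$ contribute. Then $\langle1\rangle$ is
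holomorphic near $t=0$, and
\begin{equation}\label{one0}
 \langle1\rangle|_{t=0}=\prod_{j=1}^me^{\frac i4|\xi_j|^2\cot(\varphi_j/2)}.
\end{equation}

\subsection*{Step 2. The terms with $\alpha\ne0$.}

\begin{lemma}\label{lem-pole}
Let $X\in\cP_r$. If $Pz\neq0$, then $\langle X\rangle=O(t^\infty)$ as
$t\to0^+$. If $Pz=0$, then $\langle X\rangle$ is meromorphic near $t=0$, with a
pole of order at most $r/2$.
\end{lemma}

\begin{proof}
Repeated use of \eqref{rule} shows that $\langle X\rangle$ is $\langle1\rangle$
times a rational function of $e^t$. This proves the first assertion. For the
second we use induction on $r$, the case $r=0$ being Step~1. Consider $yX'$
with $X'\in\cP_{r-1}$. If $j\le m$, the denominator in \eqref{rule} does not
vanish at $t=0$, and $[y,X']+\kappa X'\in\cP_{r-1}$. If $j>m$, the denominator
has a simple zero, but $\kappa=0$ and $[y,X']\in\cP_{r-2}$. In both cases the
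order of the pole is at most $r/2$.
\end{proof}

Let $a=T_w\bR_h$ be any of the elements spanning $\A$. Then $[D,a]=c(w)a$ by
\eqref{DT}. By \eqref{bT}, conjugation by $T_w$ adds constants to $b_j$ and
$b_j^*$, so $[D^2,a]\in\cP_1a$. Together with $[D^2,y]=\eta y$ this gives
\begin{equation}\label{filt}
 [D,a]\in\cP_1a,\qquad [D^2,\cP_ra]\subset\cP_{r+1}a,\qquad a\cP_r=\cP_ra .
\end{equation}

\begin{remark}\label{rem-simple}
By \eqref{filt}, the operators $XT_z\bR_g$ with $X\in\cP$ span an algebra that
contains $\A$ and $[D,\A]$ and is stable under $[D^2,\cdot\,]$. Moreover,
$\gamma=\prod_j(1-2f_j^*f_j)\in\cP$ and
$\Tr(XUe^{-tD^2})=\langle\gamma X\rangle$. By Lemma~\ref{lem-pole},
Proposition~\ref{prop-mellin} applies to all these operators. Hence the triple
has simple dimension spectrum.
\end{remark}

Now take $a_j$, $w_j$, $z$, $g$ and $\varepsilon$ as in
Theorem~\ref{th-main}. Moving the metaplectic operators to the right and using
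\eqref{weyl}, we find
$$
 a_0\cdots a_{2k}=T_{w_0}\cdots T_{w_{2k}}\bR_g=e^{i\varepsilon}U,\qquad
 B_0=e^{i\varepsilon}c(w_1)\cdots c(w_{2k})U .
$$
By \eqref{filt}, $B_\alpha\in\cP_{2k+|\alpha|}U$. If $Pz\neq0$, then
Lemma~\ref{lem-pole} shows that all terms of $\Psi_{2k}(a_0,\dots,a_{2k})$
vanish.

Assume from now on that $Pz=0$. Then $\Tr_s(B_\alpha e^{-tD^2})$ has a pole of
order at most $k+|\alpha|/2$, so its coefficient of $t^{-k-|\alpha|}$ is zero
unless $\alpha=0$. What remains is
\begin{equation}\label{PsiJ}
\begin{gathered}
 \Psi_{2k}(a_0,\dots,a_{2k})=\frac{e^{i\varepsilon}}{(2k)!}\,J(w_1,\dots,w_{2k}),\\
 J(w_1,\dots,w_{2k})=\lim_{t\to0}t^k\langle c(w_1)\cdots c(w_{2k})\rangle .
\end{gathered}
\end{equation}

\subsection*{Step 3. The term with $\alpha=0$.}
We keep $U$ fixed and regard $J$ as a function of an arbitrary even number of
vectors. Its value on the empty list is \eqref{one0}. For $k\ge1$ put
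$X=c(w_2)\cdots c(w_{2k})$ and expand
$$
 c(w_1)=\tfrac1{\sqrt2}\sum_j\bigl((w_1,e_j)f_j+(e_j,w_1)f_j^*\bigr).
$$
For $y=f_j,f_j^*$, the rule \eqref{rule} reads
$$
 t^k\langle yX\rangle=\frac t{1-e^{\eta\tau_j}}\cdot t^{k-1}\langle[y,X]\rangle .
$$
As $t\to0$, the first factor tends to $0$ for $j\le m$ and to $-\eta$ for $j>m$.
The second has a finite limit by Lemma~\ref{lem-pole}. Hence
$$
 J(w_1,\dots,w_{2k})=\lim_{t\to0}t^{k-1}\langle[c',X]\rangle,\qquad
 c'=\tfrac1{\sqrt2}\bigl(f(Pw_1)-f^*(Pw_1)\bigr).
$$
By \eqref{ccr}, $[c',c(w)]=i\im(Pw_1,w)$. The Leibniz rule now gives
\begin{equation}\label{rec}
 J(w_1,\dots,w_{2k})=i\sum_{l=2}^{2k}(-1)^l\im(Pw_1,w_l)\,
 J(w_2,\dots,\widehat{w_l},\dots,w_{2k}),
\end{equation}
where the hat marks an omitted entry.

Let $I(w_1,\dots,w_{2k})$ be the Berezin integral in \eqref{main}. Its value on
the empty list is $1$. We work with forms on $\C^n_g$ and denote by $\iota$ the
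contraction with the vector $iPw_1\in\C^n_g$. Then
$$
 \iota\,\omega=\sigma(w_1),\qquad \iota\,\sigma(w_l)=-\im(Pw_1,w_l).
$$
A contraction has no component of top degree. So, with
$\beta=\sigma(w_2)\wedge\dots\wedge\sigma(w_{2k})$,
$$
 0=\int_{\C^n_g}\iota(e^{-\omega}\wedge\beta)
  =-I(w_1,\dots,w_{2k})+\int_{\C^n_g}e^{-\omega}\wedge\iota\beta .
$$
Expanding $\iota\beta$, we see that $I$ satisfies \eqref{rec} with the factor
$i$ replaced by $-1$. Thus $i^{-k}I$ satisfies \eqref{rec} itself, and by
induction on $k$
$$
 J(w_1,\dots,w_{2k})=\langle1\rangle|_{t=0}\cdot i^{-k}I(w_1,\dots,w_{2k}).
$$
Together with \eqref{one0} and \eqref{PsiJ}, this is \eqref{main}. If
$k>\dim_\C\C^n_g$, the integral vanishes for reasons of degree. This proves
Theorem~\ref{th-main}. \qed

\section{Equivariant Zeta Functions}\label{sec-zeta}

\subsection*{Shubin type operators.}
For $\mu\in\R$ let $\Psi^\mu_{\rm cl}$ be the space of Shubin type operators on
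$\cS$ whose $\End\Lambda(\C^n)$-valued symbols $a(x,p)$ have an asymptotic
expansion into terms homogeneous in $(x,p)$ of degrees $\mu,\mu-1,\dots$. We use
the following basic properties of this calculus; see \cite[Chapter IV]{Shu},
\cite{NiRo}, and \cite[Theorem 7.13]{deG} for the metaplectic invariance.
\begin{enumerate}
\item[(S1)] Under composition, orders add and principal symbols multiply. An
operator in $\Psi^\mu_{\rm cl}$ with vanishing principal symbol lies in
$\Psi^{\mu-1}_{\rm cl}$.
\item[(S2)] If $A\in\Psi^\mu_{\rm cl}$ has the symbol $a$, then
$[\partial_{x_j},A]$ and $[x_j,A]$ lie in $\Psi^{\mu-1}_{\rm cl}$ and have the
symbols $\partial_{x_j}a$ and $i\partial_{p_j}a$.
\item[(S3)] Conjugation by $T_z$ and by $\bR_g$ preserves $\Psi^\mu_{\rm cl}$,
and $A\Delta^{-\mu/2}$ is bounded for $A\in\Psi^\mu_{\rm cl}$.
\end{enumerate}
Note that $\Delta\in\Psi^2_{\rm cl}$, with principal symbol $(|x|^2+|p|^2)/2$.

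\subsection*{Meromorphic continuation.}
We keep $U=T_z\bR_g$ and the notation of Section~\ref{sec-proof}. Put
$n_g=\dim_\C\C^n_g=n-m$ and $\phi_s(N)=\max(N,1)^{-s}$, and define
\begin{equation}\label{Z}
 Z(A;s)=\Tr(AU\Delta^{-s})=\sum_N\phi_s(N)\Tr(AUE_N).
\end{equation}

\begin{theorem}\label{th-zeta}
For $A\in\Psi^\mu_{\rm cl}$, the function $Z(A;s)$ is holomorphic for
$\re s>n+\mu/2$. It extends meromorphically to $\C$ with at most simple poles,
located at the points $n_g+(\mu-l)/2$, $l\in\Z_+$. If the map $w\mapsto gw+z$
has no fixed point, the extension is entire.
\end{theorem}

\begin{proof}
By (S3), the trace norm of $AUE_N$ is $O(N^{n-1+\mu/2})$. This gives the first
assertion.

Let $\cM^r_\nu$ be the space of functions, holomorphic for large $\re s$, that
extend meromorphically to $\re s>n+(\nu-r)/2$ with at most simple poles in
$n_g+(\nu-\Z_+)/2$. If $Pz\ne0$, we allow no poles at all. We show by induction
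on $r\in\Z_+$ that
\begin{equation}\label{claim}
 Z(A;\cdot)\in\cM_\mu^r\qquad\text{for all }\mu\in\R\text{ and all }
 A\in\Psi^\mu_{\rm cl}.
\end{equation}
The case $r=0$ has just been settled. Assume \eqref{claim} for some $r$ and
write $\cM_\nu=\cM^r_\nu$. These spaces are stable under multiplication by
polynomials, $\cM_{\nu-1}\subset\cM_\nu$, and the substitution $s\mapsto s+1$
maps $\cM_\nu$ to $\cM_{\nu-2}$.

1. Let $y=b_j$ or $b_j^*$ and $X\in\Psi^\nu_{\rm cl}$. We multiply the identity
of Lemma~\ref{lem-key} by $\phi_s(N+\eta)$ and sum over $N$. On the right we
insert the binomial expansion
$$
 \phi_s(N+\eta)=\sum_{l<M}\binom{-s}l\eta^l\phi_{s+l}(N)+O\bigl((1+N)^{-\re s-M}\bigr),
$$
whose remainder is entire in $s$ and satisfies the estimate locally uniformly.
Since $X(y-\kappa)\in\Psi^{\nu+1}_{\rm cl}$, the $l$-th term contributes an
element of $\cM_{\nu+1-2l}$. The remainder contributes a function holomorphic
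for $\re s>n+(\nu+1)/2-M$, which lies in $\cM_{\nu-3}$ if $M$ is large. Thus
\begin{equation}\label{Zrule}
 Z(yX;s)\equiv\lambda Z(X(y-\kappa);s)-\lambda\eta s\,Z(X(y-\kappa);s+1)
 \mod\cM_{\nu-3}.
\end{equation}
The last term lies in $\cM_{\nu-1}$, and so does $Z([y,X];\cdot)$ by (S2).
Consequently,
\begin{equation}\label{Zrule2}
 (1-\lambda)Z(yX;s)+\lambda\kappa Z(X;s)\in\cM_{\nu-1}.
\end{equation}

2. Suppose that $Pz\ne0$. Choose $j>m$ with $\xi_j\ne0$. Then $\lambda=1$ and
$\kappa\ne0$, and \eqref{Zrule2} gives
$Z(X;\cdot)\in\cM^r_{\nu-1}\subset\cM^{r+1}_\nu$. This is the induction step.

3. Suppose that $Pz=0$. For $j\le m$ we have $\lambda\ne1$, and for $j>m$ we
have $\lambda=1$, $\kappa=0$. So \eqref{Zrule2} and \eqref{Zrule} yield
\begin{align}
 Z(yX;s)&\in\cM_\nu, && j\le m,\label{normal}\\
 Z([y,X];s)&\equiv-\eta s\,Z(Xy;s+1)\mod\cM_{\nu-3}, && j>m.\label{tangent}
\end{align}
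Given $A\in\Psi^\mu_{\rm cl}$, put
$$
 A_j=b_j^*[b_j,A]-b_j[b_j^*,A],\qquad A_j'=b_j^*Ab_j+b_jAb_j^* .
$$
In the rest of the proof, congruences are modulo $\cM_{\mu-1}$. For $j\le m$,
\eqref{normal} shows that
$$
 Z(A_j;s)\equiv0\equiv s\,Z(A'_j;s+1).
$$
For $j>m$ we apply \eqref{tangent} to the two commutators in the identity
$A_j+2A=[b_j,b_j^*A]-[b_j^*,b_jA]$ and obtain
$$
 Z(A_j;s)+2Z(A;s)\equiv s\,Z(A_j';s+1).
$$
Adding these congruences over all $j$, we get
\begin{equation}\label{sum}
 Z\Bigl(\sum_jA_j;s\Bigr)+2n_gZ(A;s)\equiv s\,Z\Bigl(\sum_jA_j';s+1\Bigr).
\end{equation}
The sum $\sum A_j$ does not depend on the orthonormal basis. In the standard
basis it equals $\sum(x_j[\partial_{x_j},A]-\partial_{x_j}[x_j,A])$. By (S1), (S2)
and Euler's identity for homogeneous functions,
$\sum A_j-\mu A\in\Psi^{\mu-1}_{\rm cl}$. Comparing principal symbols, we also
have $\sum A_j'-2\Delta A\in\Psi^{\mu+1}_{\rm cl}$. Finally,
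$Z(\Delta A;s+1)=Z(A;s)$ by \eqref{Z}. Hence \eqref{sum} becomes
$$
 (2s-2n_g-\mu)\,Z(A;s)\in\cM^r_{\mu-1}.
$$
Functions in $\cM^r_{\mu-1}$ have no pole at $s=n_g+\mu/2$. Division by the
linear factor therefore creates at most one new simple pole, and
$Z(A;\cdot)\in\cM_\mu^{r+1}$. This completes the induction, and with it the
proofs of Theorems~\ref{th-zeta} and~\ref{th-triple}.
\end{proof}

\begin{remark}
The proof applies without change to $\Delta=D^2+n/2$, with
$\phi_s(N)=(N+n/2)^{-s}$ for $N\ge0$. On $0$-forms this operator is the harmonic
oscillator $H=\frac12\sum(x_j^2-\partial_{x_j}^2)$. By (S3) we can write
$R_gT_wA=A'T_{gw}R_g$ with $A'$ of the same order as $A$, and $Pgw=Pw$. Letting
$A'$ act on $0$-forms only, we obtain the same conclusions for
$\Tr(R_gT_wAH^{-s})$. This is the form in which the result is stated in
\cite[Theorem~5]{SaSc1}.
\end{remark}

\end{document}
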